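\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{\bf A short proof of the quantitative Helly theorem for volume and its colorful version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Loera, La Haye, Rolnick, and Sober\'on proved a Helly theorem for volume with an arbitrarily small loss $\ep$, in a monochromatic and a colorful version. We derive both from Helly's theorem and the pigeonhole principle, without duality, perturbation, or floating bodies. The proof also lowers the number of colors from $O(\ep^{-(d^2-1)/4})$ to $O(\ep^{-(d-1)/2})$, which is the optimal order in each fixed dimension $d$.
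\end{abstract}

\section{Introduction}

Helly's theorem detects whether convex sets have a common point by looking at small subfamilies. Its quantitative versions estimate the size of the intersection in the same way, and its colorful versions do so for sets drawn from several families; see the survey \cite{ADLS}. We use the original result in the following form, in which the sets need not be closed or bounded.

\begin{theoremp}[Helly \cite{Helly}]
If a finite family of convex sets in $\R^d$ has empty intersection, then so does some subfamily of at most $d+1$ sets.
\end{theoremp}

This note simplifies the proof of the volumetric Helly theorem of De Loera, La Haye, Rolnick, and Sober\'on \cite[Theorems 3.1 and 3.6]{DLRS}. We do not revisit their results on diameter or their Carath\'eodory- and Tverberg-type theorems. Table \ref{table} lists the bounds. There $n^*(d,\ep)$ is the number of facets needed to enclose any convex body with relative volume error $\ep$, which has order $\ep^{-(d-1)/2}$.

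\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Necessary & Sufficient, earlier & Sufficient, here\\
\hline
Monochromatic & $n^*(d,\ep)$ & $d\,n^*(d,\ep)$ & $d\,n^*(d,\ep)$\\
\hline
Colorful & $n^*(d,\ep)$ & $O(\ep^{-(d^2-1)/4})$ & $2d\,n^*(d,\ep/(2+\ep))$\\
\hline
\end{tabular}
\caption{\emph{Number of sets, or of colors, for the conclusion $\vol\ge(1+\ep)^{-1}$.}}
\label{table}
\end{table}

The rest of the introduction compares our argument with earlier ones. Section \ref{section-helly} contains the precise statements and all proofs.

\subsection*{The monochromatic version}

The subject begins with the following result.

\begin{theoremp}[B\'ar\'any, Katchalski, Pach, 1982 \cite{BKP}]
If any $2d$ or fewer members of a finite family of convex sets in $\R^d$ intersect in volume at least $1$, then the whole family intersects in volume at least $d^{-2d^2}$.
\end{theoremp}

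Nasz\'odi \cite{Naszodi} raised the bound to $d^{-O(d)}$. In \cite{DLRS} it is raised to $(1+\ep)^{-1}$, at the price of testing larger subfamilies (Theorem \ref{theorem-mono} below). The shortest proof we know encloses the intersection in a polytope and applies Helly's theorem once per facet. It is indicated in \cite[Lemma 3.3]{DLRS} and written out in \cite{ADLS}. We keep that idea, and our change to this part is small. In \cite{DLRS}, intersections of volume zero are first excluded by the theorem of B\'ar\'any, Katchalski, and Pach. We observe that a hyperplane can serve as the enclosing polytope in that case, so their theorem is not needed.

\subsection*{The colorful version}

The main simplification is in the colorful version, Theorem \ref{theorem-color}, which is modeled on Lov\'asz's colorful Helly theorem \cite{Barany}. We know of two earlier proofs.

The proof in \cite{DLRS} passes to half-spaces and perturbs them, and then uses duality and a classical colorful theorem to find a bounded colorful intersection. It takes a colorful choice of least volume, thins it out with the monochromatic theorem, and compares the volume gained with the volume that one new set can remove. This requires two error parameters on different scales, and tracking them gives $O(\ep^{-(d^2-1)/4})$ colors. The proof of Rolnick and Sober\'on \cite{RS} relies on volume estimates for floating bodies, and the same exponent appears in their bounds. Theorems that use fewer colors but lose a large factor in volume are proved in \cite{DFN,SXS}; Ivanov \cite{Ivanov} recently reached the optimal number $2d$ in that regime.

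We follow the least volume $v_k$ of an intersection of $k$ sets of different colors as $k$ grows. If the monochromatic theorem needs $h$ sets, then $v_k$ barely changes between $k=h$ and $k=2h$. One of these $h$ steps is therefore very small, and at that step any unused color has a large intersection.

Minimizing over colorful choices, applying the monochromatic theorem twice, and using a union bound are all ideas of \cite{DLRS}. Locating a small step of a monotone sequence is the usual energy increment argument, and a similar estimate underlies the analysis of the greedy algorithm in \cite{NWF}. What we add is the use of the whole sequence $v_h,\dots,v_{2h}$, which removes the second scale, and a truncation that replaces the search for a bounded intersection. To our knowledge, the optimal order for the number of colors is new.

\section{Quantitative Helly theorems}\label{section-helly}

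Throughout, $d$ is a positive integer and $\ep>0$. Recall that a convex set of finite positive volume is bounded, and that a convex set of volume zero lies in a hyperplane. The following constant is the one used in \cite{DLRS}.

\begin{definition}\label{definition-n}
Let $n^*(d,\ep)$ be the least integer $n$ such that every convex set $K\subset\R^d$ of finite positive volume lies in a polytope with at most $n$ facets and volume at most $(1+\ep)\vol(K)$.
\end{definition}

Clearly $n^*(d,\ep)\ge d+1$. It is known that $n^*(d,\ep)=\Theta(\ep^{-(d-1)/2})$ for fixed $d$ as $\ep\to0$; see \cite{RSW} for the upper bound and \cite{Gruber} for the lower bound. The theorems below need only that $n^*(d,\ep)$ is finite, and we recall the standard reason in the last remark.

\begin{theorem}[Quantitative Helly with volume]\label{theorem-mono}
Put $n=n^*(d,\ep)$. If any $nd$ or fewer members of a finite family $\ff$ of convex sets in $\R^d$ intersect in volume at least $1$, then $\vol(\bigcap\ff)\ge(1+\ep)^{-1}$. The statement becomes false if $nd$ is replaced by $n-1$.
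\end{theorem}

We prove the first assertion in a form that will also serve for the colorful theorem.

\begin{lemma}\label{lemma-select}
Every finite family $\ff$ of convex sets in $\R^d$ has a subfamily $\ff'$ of at most $d\,n^*(d,\ep)$ sets with
\[
\vol\Big(\bigcap\ff'\Big)\le(1+\ep)\vol\Big(\bigcap\ff\Big).
\]
\end{lemma}

\begin{proof}
Let $K=\bigcap\ff$. If $\vol(K)=\infty$, any subfamily will do, and if $K$ is empty, Helly's theorem provides one. Otherwise there are at most $n^*(d,\ep)$ closed half-spaces containing $K$ whose intersection has volume at most $(1+\ep)\vol(K)$. For $\vol(K)>0$ this is Definition \ref{definition-n}. For $\vol(K)=0$, take the two sides of a hyperplane containing $K$.

Let $H$ be one of these half-spaces. The family $\ff\cup\{\R^d\setminus H\}$ has empty intersection, so by Helly's theorem some $d+1$ or fewer of its members do too. One of them is $\R^d\setminus H$, because $K\ne\emptyset$. Hence at most $d$ members of $\ff$ have their intersection inside $H$. Let $\ff'$ consist of the members obtained from all the half-spaces $H$.
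\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-mono}]
The first assertion is immediate from the lemma. For the second we use the example of \cite{DLRS}, and include the compactness step that makes the family finite.

By the minimality of $n$, there is a convex body $K$ such that every intersection of $n-1$ half-spaces containing $K$ has volume greater than $(1+\ep)\vol(K)$. Let $s$ be the support function of $K$. By Fatou's lemma,
\[
\vol\{x:\langle x,u_j\rangle<s(u_j)\text{ for }1\le j\le n-1\}
\]
is a lower semicontinuous function of the unit vectors $u_1,\dots,u_{n-1}$. It therefore attains its minimum $\mu$, and $(1+\ep)\vol(K)<\mu\le\infty$. Choose a polytope $L\supset K$ with $(1+\ep)\vol(L)<\mu$, and rescale so that $(1+\ep)\vol(L)<1\le\mu$. Any $n-1$ or fewer of the half-spaces defining the facets of $L$ intersect in volume at least $1$, while all of them intersect in volume less than $(1+\ep)^{-1}$.
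\end{proof}

We now turn to the colorful version. The result in \cite[Theorem 3.6]{DLRS} is that some number of colors, depending only on $d$ and $\ep$, suffices for the following conclusion.

\begin{theorem}[Colorful quantitative Helly with volume]\label{theorem-color}
Put $\delta=\ep/(2+\ep)$ and $h=d\,n^*(d,\delta)$. Let $\ff_1,\dots,\ff_{2h}$ be non-empty finite families of convex sets in $\R^d$, regarded as colors. Suppose that $\vol(C_1\cap\dots\cap C_{2h})\ge1$ whenever $C_1\in\ff_1,\dots,C_{2h}\in\ff_{2h}$. Then
\[
\vol\Big(\bigcap\ff_i\Big)\ge\frac1{1+\ep}\qquad\text{for some } i.
\]
\end{theorem}

\begin{proof}
Each of the finitely many colorful intersections is bounded or has infinite volume. So the hypothesis survives when all sets are intersected with a large enough ball, and we may assume that all sets are bounded.

For $1\le k\le 2h$, let $v_k$ be the least volume of an intersection of $k$ sets of different colors. Then $v_1\ge\dots\ge v_{2h}=:v\ge1$. Lemma \ref{lemma-select}, applied with error $\delta$ to $2h$ sets attaining $v$, gives $v_h\le(1+\delta)v$. The $h$ steps from $v_h$ to $v_{2h}$ thus add up to at most $\delta v$, and so
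\[
v_k-v_{k+1}\le\frac{\delta v}{h}\qquad\text{for some } k \text{ with } h\le k<2h.
\]

Let $Q$ be an intersection of $k$ sets of different colors with $\vol(Q)=v_k$, and let $i$ be a color that it does not use. Every $C\in\ff_i$ satisfies $\vol(Q\cap C)\ge v_{k+1}$, and hence $\vol(Q\setminus C)\le\delta v/h$. Consequently, for any $\ff'\subset\ff_i$ with at most $h$ members,
\[
\vol\Big(\bigcap\ff'\Big)\ge\vol(Q)-\sum_{C\in\ff'}\vol(Q\setminus C)\ge v-\delta v\ge1-\delta.
\]
Lemma \ref{lemma-select}, applied with error $\delta$ to $\ff_i$, now gives
\[
\vol\Big(\bigcap\ff_i\Big)\ge\frac{1-\delta}{1+\delta}=\frac1{1+\ep}.\qedhere
\]
\end{proof}

Taking every color to be the family of half-spaces from the proof of Theorem \ref{theorem-mono} shows that fewer than $n^*(d,\ep)$ colors do not suffice. The least number of colors $n^h(d,\ep)$ for which the conclusion holds therefore satisfies
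\[
n^*(d,\ep)\le n^h(d,\ep)\le 2d\,n^*\!\Big(d,\frac{\ep}{2+\ep}\Big).
\]
In particular, $n^h(d,\ep)=\Theta(\ep^{-(d-1)/2})$ for fixed $d$.

\medskip
\noindent\textbf{Remark.} Suppose that there are $2h$ or more colors, and that any $2h$ sets of different colors intersect in volume at least $1$. The same proof applies with $\ff_i$ replaced by the union of all the colors that $Q$ does not use. Thus, after discarding at most $2h-1$ colors, all the remaining sets together intersect in volume at least $(1+\ep)^{-1}$.

\medskip
\noindent\textbf{Remark.} Here is the standard proof that $n^*(d,\ep)$ is finite. By John's theorem \cite{John}, every convex body has an affine image $K$ with $B\subset K\subset dB$, where $B$ is the unit ball. The support function $s$ of $K$ is then $d$-Lipschitz, and $1\le s\le d$ on the unit sphere. Fix a finite $\eta$-net $U$ of the sphere with $\eta\le1/2$, and let
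\[
P=\{x:\langle x,u\rangle\le s(u)\text{ for all }u\in U\}.
\]
For $x\in P$ and any unit vector $w$, comparison with a nearest point of $U$ gives $\langle x,w\rangle\le s(w)+\eta(d+|x|)$. Taking $w$ in the direction of $x$ shows that $|x|\le3d$. Hence $K\subset P\subset(1+4d\eta)K$, and it suffices to choose $\eta$ with $(1+4d\eta)^d\le1+\ep$.

\end{document}
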